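\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\par\smallskip\noindent\ignorespaces}

\begin{document}

\title{Power-law decay and uniqueness in supercritical Bernoulli line percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Bernoulli line percolation on $\Z^d$, $d\geq3$, the lines parallel to the coordinate axes are removed independently.
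Hil\'ario and Sidoravicius proved a power-law lower bound for the truncated connectivity function in the whole supercritical phase when $d=3$, and in part of it when $d\geq4$.
We prove this bound in every dimension and at every parameter for which the vacant set percolates, provided that lines are removed in at least two directions.
We also obtain a power-law upper bound when all the parameters are close to $1$.
Finally we show that the infinite connected component is unique whenever it exists.
This answers two of the three problems posed by Hil\'ario and Sidoravicius.
\end{abstract}

\maketitle

\section{Introduction}

Supercritical Bernoulli site percolation on $\Z^d$ has exactly one infinite connected component, and the radius of a finite component has an exponential tail.
In this article we study the corresponding two questions for a model in which whole lines are removed, as when a solid is drilled parallel to the coordinate axes.
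The model is due to Kantor \cite{Kan} and was first studied rigorously by Hil\'ario and Sidoravicius \cite{HS}.

Informally, large finite components are much cheaper in this model.
A wall made of about $\log n$ parallel removed lines encloses an infinite tube.
If the lines in the other directions leave a path of length $n$ inside the tube, a finite component of diameter $n$ has been produced at a polynomial cost.
The difficulty is to show that such tubes exist when one knows only that the model percolates.

We turn to precise statements.
Let $d\geq3$ and $\p=(p_1,\ldots,p_d)$.
Each line of $\Z^d$ parallel to $e_i$ is kept with probability $p_i$ and removed otherwise, independently of all other lines.
The \emph{vacant set} $\mathcal V$ consists of the sites that lie on no removed line.
Writing $\PP_\p$ for the law of the model and $B(n)=[-n,n]^d\cap\Z^d$, set
\[
\theta(\p)=\PP_\p(\zero\lr\infty),\qquad \tau_\p(n)=\PP_\p(\zero\lr\partial B(n),\ \zero\nlr\infty),
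\]
where connections are through nearest-neighbor paths in $\mathcal V$.
The \emph{supercritical phase} is the set where $\theta(\p)>0$.
Throughout the article we assume that
\begin{equation}\label{eq:stand}
\p\in(0,1]^d\ \text{ and at least two of the $p_i$ are smaller than $1$.}
\end{equation}
This excludes only degenerate cases.
If exactly one $p_i$ is smaller than $1$, then $\mathcal V$ is a union of parallel lines, $\tau_\p$ vanishes, and there are infinitely many infinite components.

The main result of \cite{HS}, Theorem 1.2 there, is a power-law lower bound on $\tau_\p$.
It requires $p_2,p_3>p_c(\Z^2)$ and, if $d\geq4$, that $p_4\cdots p_d$ be close enough to $1$.
This covers the supercritical phase for $d=3$, and Problem 2 of \cite{HS} asks whether the bound holds in the whole supercritical phase for $d\geq4$.
Our main result says that it does.

\begin{theorem}\label{theo:lower}
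Let $d\geq3$ and assume \eqref{eq:stand}.
If $\theta(\p)>0$, there exist $\alpha(\p),\alpha'(\p)\in(0,\infty)$ such that
\[
\tau_\p(n)\geq\alpha'(\p)\,n^{-\alpha(\p)}\quad\text{for all }n\geq1 .
\]
\end{theorem}

No symmetry among the $p_i$ is assumed, and $\p$ need not be an interior point of the supercritical phase.
The next theorem shows that a power law is the correct order of decay, at least when few lines are removed.

\begin{theorem}\label{theo:upper}
Let $d\geq3$ and assume \eqref{eq:stand}.
There is $\varepsilon=\varepsilon(d)>0$ such that, if $p_i\geq1-\varepsilon$ for all $i$, then for some $\beta(\p),\beta'(\p)\in(0,\infty)$,
\[
\tau_\p(n)\leq\beta'(\p)\,n^{-\beta(\p)}\quad\text{for all }n\geq1 .
\]
\end{theorem}

By \cite[Theorem 1.4]{HS}, the number of infinite components is $0$, $1$ or $\infty$.
Problem 3 of \cite{HS} asks whether the last value can be excluded, a question recorded as still open in \cite{PS}.

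\begin{theorem}\label{theo:unique}
Let $d\geq3$ and assume \eqref{eq:stand}.
Almost surely under $\PP_\p$, the vacant set has at most one infinite connected component.
\end{theorem}

The rest of this section describes the obstacles, the ideas of the proofs and the related literature.

\topic{Infinite-range dependencies.}
For Bernoulli site percolation, long paths in thin tubes are provided by the theorem of Grimmett and Marstrand \cite{GM}.
Both its original proof and the recent one in \cite{DERST} use that exploring a component leaves the rest of the configuration untouched.
Here an exploration reveals removed lines, and these affect sites at every distance.
We do not know whether the analogue of that theorem holds for line percolation, and our argument avoids it.

\topic{Connectivity decay.}
Theorem \ref{theo:lower} rests on a dichotomy.
If $\tau_\p(n)>n^{-K}$ for all large $n$, with $K=K(d)$, there is nothing to prove.
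Otherwise there is a scale at which almost all large components are infinite, so that every small region is connected far away with very high probability.
We show that this single-scale estimate already produces the thin tubes, and hence a power-law lower bound at all scales.

Estimates of this kind are usually exploited by increasing the parameters, as in Benjamini and Tassion \cite{BT}.
We can do so in one direction only, by keeping all the lines parallel to the tube.
This makes the layers orthogonal to that direction independent.
A component that crosses $k$ layers can then be joined to a given target by perturbing the law of each new layer by an amount of order $k^{-1/2}$, which hardly changes the overall law (Lemma \ref{lem:glue}).
This square-root gain is in the spirit of Aizenman, Kesten and Newman \cite{AKN}.
The way we steer paths through orthants comes from \cite{BGN,GM}, and the final construction of an isolated diagonal tube is that of \cite{HS}.

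\topic{Uniqueness of the infinite cluster.}
The argument of Burton and Keane \cite{BK} does not apply directly, because restoring a line changes the configuration far away.
We follow instead the idea of \cite{AKN}, in the form that a component of volume $s$ can be doubled by only about $\sqrt s$ lines (volumes are used in a related way in \cite{Hut}).
The new difficulty is that a single line may account for many contacts between components.
When this happens, we bypass that line by transversal ones, using uniqueness for the projected site percolation, and count the transversal lines instead.

\topic{Related models.}
Aymone, Hil\'ario, de Lima and Sidoravicius \cite{AHLS} extended the lower bound of \cite{HS} to the removal of affine subspaces.
For lines in dimension $d\geq4$, their result requires all parameters to be close to $1$.
Grassberger, Hil\'ario and Sidoravicius \cite{GHS} obtained power-law lower bounds when lines are removed in one direction and single sites are removed independently.
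In that model the inside of a tube is ordinary site percolation.
Panagiotis and Stauffer \cite{PS} proved uniqueness for a class of models without insertion tolerance, under a connectivity hypothesis on the effect of a local change that does not cover line percolation.

\topic{Open problems.}
We prove the upper bound only near $(1,\ldots,1)$, and we add nothing to the results of \cite{HS} on the subcritical phase.

\medskip
\noindent\textbf{Problem 1:} Does the conclusion of Theorem \ref{theo:upper} hold whenever $\theta(\p)>0$?

\medskip
\noindent\textbf{Problem 2:} For $d\geq4$ and $\p\in(0,1)^d$, does the conclusion of Theorem \ref{theo:lower} hold as soon as $\theta(1,p_2,\ldots,p_d)>0$?

\section{Mathematical setting}

An \emph{$i$-line} is a set $\ell_i(x)=x+\Z e_i$.
A configuration $\omega$ declares each line $\ell$ open ($\omega(\ell)=1$) or closed ($\omega(\ell)=0$).
Under $\PP_\p$ the states are independent and $i$-lines are open with probability $p_i$.
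A site is open if the $d$ lines through it are open.
Let $\pi_i$ be the orthogonal projection onto $\mathcal P_i=\{x\in\Z^d;\ x_i=0\}$.
The states of the $i$-lines form a Bernoulli site percolation $\omega_i$ on $\mathcal P_i$.
It has almost surely at most one infinite component \cite{AKN,BK}.
We write $\p^i$ for the vector obtained from $\p$ by replacing $p_i$ with $1$.

Set $B(x,n)=x+B(n)$ and $F_i^\pm(n)=\{x\in B(n);\ x_i=\pm n\}$, so that $\partial B(n)$ is the union of these $2d$ faces.
For $S\subset B(R)$ let
\[
\mathcal A_i^\pm(S,R)=\{S\lr F_i^\pm(R)\text{ in }B(R)\}.
\]
The law $\PP_\p$ is invariant under translations and under changing the sign of any coordinate.
A set invariant under all these sign changes is called \emph{symmetric}.
Connection events are increasing in $\omega$, so their probabilities increase with $\p$ and the Harris--FKG inequality applies to them.
In particular, increasing events $\mathcal A_1,\ldots,\mathcal A_k$ satisfy
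\begin{equation}\label{eq:sqrt}
\min_j\PP_\p(\mathcal A_j^c)\leq\PP_\p(\mathcal A_1^c\cap\cdots\cap\mathcal A_k^c)^{1/k}.
\end{equation}
Two sites are \emph{$*$-adjacent} if their $l_\infty$-distance is $1$.
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and on the parameter vector.

The following fact is essentially \cite[Lemma 3.2]{HS}.

\begin{lemma}\label{lem:tube}
Almost surely, for each $i$, every component of $\mathcal V$ with a finite image under $\pi_i$ is finite.
\end{lemma}

\begin{proof}
By \eqref{eq:stand} there is $j\neq i$ with $p_j<1$.
For a finite $A\subset\mathcal P_i$, the events that all $j$-lines meeting $A+te_i$ are closed, $t\in\Z$, are independent and have the same positive probability.
They therefore cut $\pi_i^{-1}(A)$ into finite pieces.
\end{proof}

\section{Polynomial decay}

In Subsection \ref{sub:glue} we prove a gluing lemma.
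In Subsection \ref{sub:block} we use it to show that a finite-size condition produces long paths in thin tubes.
In Subsection \ref{sub:fast} we derive that condition from fast decay of $\tau_\p$ at one scale.
Theorems \ref{theo:lower} and \ref{theo:upper} are proved in the last two subsections.

\subsection{Gluing paths through unexplored layers}\label{sub:glue}

In this subsection $\PP$ is any product law on configurations of lines.
Let $\mathcal L_1,\ldots,\mathcal L_J$ be disjoint finite sets of lines and let $\mathcal L_0$ consist of all other lines.
Denote by $\mathcal F_t$ the $\sigma$-algebra generated by the states of the lines in $\mathcal L_0\cup\cdots\cup\mathcal L_t$.
Let $S,Z\subset\Z^d$ be finite and non-empty, let $T(\omega)\subset\Z^d$ be a random set that is increasing in $\omega$, and put
\[
\mathcal H=\{(z+S)\cap T\neq\emptyset\text{ for all }z\in Z\}.
\]

\begin{lemma}\label{lem:glue}
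Let $\mathcal G$ be an event and $\rho\in(0,1]$.
For $t=1,\ldots,J$ let $\mathcal T_t\in\mathcal F_{t-1}$.
Suppose that on $\mathcal T_t$ we choose, in an $\mathcal F_{t-1}$-measurable way, a site $z_t\in Z$ and increasing events $g_{t,y}$, $y\in S$, each of which depends only on $\mathcal L_t$ and has probability at least $\rho$.
Suppose also that
\begin{equation}\label{eq:success}
\mathcal T_t\cap g_{t,y}\cap\{z_t+y\in T\}\subset\mathcal G\quad\text{for all $t$ and $y$}.
\end{equation}
Then for every integer $k\geq1$,
\[
\PP(\mathcal G^c,\text{ at least $k$ of the $\mathcal T_t$ occur})^2\leq2\,\PP(\mathcal H^c)+2\exp\Big(-\frac{\sqrt{k\rho}}{2|S|}\Big).
\]
\end{lemma}

\begin{proof}
Call $\mathcal E$ the event on the left.
By discarding all occurrences after the $k$-th, we may assume that at most $k$ of the $\mathcal T_t$ occur.
Let $\nu_t$ be the law of the states of the lines in $\mathcal L_t$, and let $\eta=\frac12\sqrt{\rho/k}$.
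Set $\phi_t=1$ outside $\mathcal T_t$ and
\[
\phi_t=\frac1{|S|}\sum_{y\in S}\frac{\one_{g_{t,y}}}{\nu_t(g_{t,y})}\ \text{ on }\mathcal T_t,\qquad D=\prod_{t=1}^J\big(1+\eta(\phi_t-1)\big).
\]
Since $\EE[\phi_t\mid\mathcal F_{t-1}]=1$, the measure $d\mu=D\,d\PP$ is a probability measure.
We have $0\leq\phi_t\leq1/\rho$, and $(1+x)^{-1}\leq1-x+2x^2$ for $x\geq-1/2$.
Hence
\[
\EE\big[(1+\eta(\phi_t-1))^{-1}\,\big|\,\mathcal F_{t-1}\big]\leq1+\frac{2\eta^2}{\rho}\one_{\mathcal T_t}=1+\frac{\one_{\mathcal T_t}}{2k}.
\]
It follows that $\EE[D^{-1}]\leq(1+\frac1{2k})^k\leq2$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\PP(\mathcal E)^2\leq2\mu(\mathcal E).
\end{equation}

We bound $\mu(\mathcal E)$ by a coupling.
For an increasing event $g$, the Harris--FKG inequality says that $\nu_t(\cdot\mid g)$ stochastically dominates $\nu_t$.
By Strassen's theorem \cite{Str}, a sample of $\nu_t$ can therefore be turned into a sample of $\nu_t(\cdot\mid g)$ by opening some lines, with the help of independent auxiliary randomness.

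Take $\omega$ with law $\PP$.
Take also i.i.d.\ marks $Y_t$, independent of $\omega$, equal to each $y\in S$ with probability $\eta/|S|$ and blank otherwise.
Define $\omega'\geq\omega$ on $\mathcal L_0,\mathcal L_1,\ldots$ successively, as follows.
If the part of $\omega'$ already defined belongs to $\mathcal T_t$ and $Y_t=y$, apply the above modification to $\omega$ on $\mathcal L_t$, with $g=g_{t,y}$ as chosen by $\omega'$.
In all other cases, and on $\mathcal L_0$, copy $\omega$.
Then $\omega'$ has law $\mu$.

Now condition on $\omega\in\mathcal H$.
Whenever $\omega'\in\mathcal T_t$, there is $y\in S$ with $z_t(\omega')+y\in T(\omega)$.
It can be selected from $\omega$ and the first $t-1$ steps of the construction.
Given these, $Y_t=y$ with probability $\eta/|S|$.
If this happens, then $\omega'\in g_{t,y}$ and $z_t(\omega')+y\in T(\omega')$, so $\omega'\in\mathcal G$ by \eqref{eq:success}.
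Thus $\omega'\in\mathcal E$ requires $k$ successive failures, and
\[
\mu(\mathcal E)\leq\PP(\mathcal H^c)+(1-\eta/|S|)^k .
\]
Together with \eqref{eq:cs}, this proves the lemma.
\end{proof}

\subsection{Long crossings in a block lattice}\label{sub:block}

From now on $b=5d\,2^{d-1}$.

\begin{definition}
Let $W$ be a positive integer.
A vector $\q\in(0,1]^d$ satisfies condition $\mathrm C(i,W)$ if $q_i=1$ and there are an integer $1\leq m\leq W^{1/(20d)}$ and a non-empty symmetric set $S\subset B(m)$ such that
\begin{align}
\PP_\q(\zero\lr y\text{ in }B(m))&\geq W^{-1/16}&&\text{for all }y\in S,\label{eq:C1}\\
\PP_\q(\mathcal A_i^+(S,R))&\geq1-W^{-b}&&\text{for $R=m$ and for $R=W$.}\label{eq:C2}
\end{align}
\end{definition}

The condition is preserved when $\q$ is increased.

\begin{proposition}\label{prop:tube}
For each $\q\in(0,1]^d$ there is $W_0$ with the following property.
Suppose that $\q$ satisfies $\mathrm C(i,W)$ for some $i$ and some $W\geq W_0$, and that $q_j=1$, where $j=i$ is allowed.
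Then there is $C_1=C_1(d,W)$ such that for every $n\geq2$ some set $A\subset\mathcal P_j$ satisfies
\[
|A|\leq C_1\log n\quad\text{and}\quad\PP_\q\big(\zero\lr\partial B(n)\text{ in }\pi_j^{-1}(A)\big)\geq\frac1{C_1\log n}.
\]
\end{proposition}

\begin{proof}
We may take $i=1$.
Write $\PP=\PP_\q$ and call $x_1$ the \emph{height} of $x$.
All $1$-lines are open, and every other line lies at a single height.
Set
\[
h=2m+1,\qquad k=\lfloor W/(2^dh)\rfloor,\qquad\rho=W^{-1/4}.
\]
The inequalities below hold for $W$ large, and $c$, $C$ do not depend on $W$, $m$ or $S$.

\medskip
\noindent\emph{Step 1: entering a translate of $S$ from below.}
By \eqref{eq:C2} with $R=m$ and symmetry, there are $u\in F_1^-(m)$ and $y_0\in S$ with $\PP(u\lr y_0\text{ in }B(m))\geq\frac12|B(m)|^{-2}$.
Using \eqref{eq:C1} twice and the Harris--FKG inequality,
\begin{equation}\label{eq:enter}
\PP(u\lr y\text{ in }B(m))\geq cW^{-1/10-1/8}\quad\text{for all }y\in S.
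\end{equation}
For $\sigma\in\{-1,1\}^d$, the same bound holds with $u$ replaced by $u^\sigma=(-m,-\sigma_2|u_2|,\ldots,-\sigma_d|u_d|)$.
Given a site $a$, put $a'=a+(1,\sigma_2,\ldots,\sigma_d)$ and $z=z(a,\sigma)=a'-u^\sigma$.
Then
\begin{equation}\label{eq:z}
z_1-a_1=m+1,\qquad1\leq\sigma_l(z_l-a_l)\leq m+1\quad(l\geq2).
\end{equation}
For $y\in S$, let $g(a,\sigma,y)$ be the event that a fixed shortest path from $a+e_1$ to $a'$ is open and that $a'\lr z+y$ in $B(z,m)$.
This event is increasing and depends only on sites at heights $a_1+1,\ldots,a_1+h$.
By \eqref{eq:enter} and the Harris--FKG inequality, its probability is at least $cW^{-9/40}\geq\rho$.

\medskip
\noindent\emph{Step 2: paths into a prescribed orthant.}
Say that a site $o$ \emph{climbs} a set $U$ if, for at least $k$ integers $t$,
\begin{equation}\label{eq:climb}
o\text{ is connected in }B(o,2W)\cap\{x_1\leq th\}\text{ to a site of $U$ of height }th .
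\end{equation}
This property is increasing both in $\omega$ and in $U$.
For $z\in\Z^d$ define
\[
Q(z,\sigma)=\{x\in B(z,W);\ \sigma_1(x_1-z_1)\geq W/2,\ \sigma_l(x_l-z_l)\geq0\text{ for }l\geq2\}.
\]
Let $\mathcal E(z,\sigma)$ be the event that $z+S$ is connected in $B(z,W)$ to a site that climbs $Q(z,\sigma)$.
We claim that
\begin{equation}\label{eq:orthant}
\PP(\mathcal E(z,\sigma)^c)\leq W^{-5d}.
\end{equation}

Fix $\sigma_1$.
By \eqref{eq:C2}, with probability at least $1-W^{-b}$ an open path in $B(z,W)$ joins $z+S$ to $z+F_1^{\sigma_1}(W)$.
Follow it from its lower endpoint $o$.
It visits every height $th$ with $W/2\leq\sigma_1(th-z_1)\leq W$, and there are at least $2^{d-1}k$ such heights.
The first site visited at such a height is connected to $o$ as in \eqref{eq:climb}, and it belongs to one of the $2^{d-1}$ sets $Q(z,\sigma)$ with the given $\sigma_1$.
Hence $o$ climbs one of these sets.
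The corresponding $2^{d-1}$ events $\mathcal E(z,\sigma)$ are increasing and, by reflection, equally likely.
So \eqref{eq:orthant} follows from \eqref{eq:sqrt}.

\medskip
\noindent\emph{Step 3: moving one unit towards a target.}
We claim that for all $o,w\in\Z^d$ and all integers $r\geq2W$,
\begin{equation}\label{eq:steer}
\PP\left(\begin{array}{c}o\text{ climbs }B(w,r+1)\text{ but is not connected}\\ \text{in $B(o,4W)$ to any site that climbs }B(w,r)\end{array}\right)\leq CW^{-2d}.
\end{equation}

For $a\in B(w,r+1)$ choose $\sigma=\sigma(a)$ so that $\sigma_l(w_l-a_l)\in[0,r+1]$ for all $l$, and write $z(a)=z(a,\sigma(a))$.
By \eqref{eq:z}, every $x\in Q(z(a),\sigma(a))$ satisfies $1\leq\sigma_l(x_l-a_l)\leq2W$ for all $l$.
Therefore $-2W\leq\sigma_l(w_l-x_l)\leq r$, and so
\begin{equation}\label{eq:inside}
Q(z(a),\sigma(a))\subset B(w,r).
\end{equation}

We apply Lemma \ref{lem:glue}.
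Let $T$ be the set of sites that are connected in $B(o,4W)$ to a site that climbs $B(w,r)$.
Let $\mathcal G=\{o\in T\}$ and $Z=\{z(a);\ a\in B(o,2W)\cap B(w,r+1)\}$.
We may assume $Z\neq\emptyset$, as otherwise $o$ cannot climb $B(w,r+1)$.
For $z\in Z$ we have $B(z,W)\subset B(o,4W)$, so \eqref{eq:orthant} and \eqref{eq:inside} give $\PP(\mathcal H^c)\leq CW^{-4d}$.

Let $t$ run, in increasing order, over the integers with $|th-o_1|\leq2W$.
Let $\mathcal L_t$ consist of the lines at heights $th+1,\ldots,th+h$ that meet $B(o,4W)$.
Let $\mathcal T_t$ be the event \eqref{eq:climb} with $U=B(w,r+1)$.
On $\mathcal T_t$ let $a$ be the lexicographically first site of $U$ that is reached as in \eqref{eq:climb}, and set $z_t=z(a)$ and $g_{t,y}=g(a,\sigma(a),y)$.
Both $\mathcal T_t$ and $a$ depend only on heights up to $th$, so they are $\mathcal F_{t-1}$-measurable.
On $\mathcal T_t\cap g_{t,y}$ the site $o$ is connected to $z_t+y$ in $B(o,4W)$, which gives \eqref{eq:success}.
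Finally,
\[
\frac{\sqrt{k\rho}}{2|S|}\geq cW^{3/8}m^{-d-1/2}\geq W^{1/4}.
\]
Lemma \ref{lem:glue} now yields \eqref{eq:steer}.

\medskip
\noindent\emph{Step 4: the block lattice.}
Call a site $w$ \emph{good} if some site climbs $B(w,2W)$ and the event in \eqref{eq:steer} occurs for no $o$ and no $r\in[2W,3W)$.
A site that climbs $B(w,3W)$ lies in $B(w,5W)$.
Thus being good depends only on the sites of $B(w,9W)$, and by \eqref{eq:orthant} and \eqref{eq:steer},
\begin{equation}\label{eq:bad}
\PP(w\text{ is not good})\leq W^{-5d}+CW^{d+1}W^{-2d}\leq C/W .
\end{equation}
Suppose that $w$ is good, that $\|w-w'\|_\infty\leq W$, and that $o$ climbs $B(w',2W)$.
Then $o$ climbs $B(w,3W)$.
Using $r=3W-1,\ldots,2W$ in turn, we find that
\begin{equation}\label{eq:chain}
o\text{ is connected in $B(w,9W)$ to a site that climbs }B(w,2W).
\end{equation}

For $(s,t)\in\Z^2$ let $w(s,t)=W\big(s\sum_{l\neq j}e_l+te_j\big)$, and call $(s,t)$ good or bad according to whether $w(s,t)$ is good.
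Consider the boxes $B(w(s,t),9W)$ and $B(w(s',t'),9W)$.
If $|s-s'|>18$, they are separated in $d-1\geq2$ coordinates, so no line meets both.
If $|t-t'|>18$, only $j$-lines can meet both, and these are all open.
The good points thus form an $18$-dependent percolation on $\Z^2$.
By \eqref{eq:bad} we can choose $W_0$ so large that, for every $L$, any $L$ given points are all bad with probability at most $32^{-L}$.

Take $L=\lceil\log_2(n+11)\rceil$.
If $\{1,\ldots,L\}\times\{0,\ldots,n+10\}$ has no bottom-to-top crossing of good points, then by planar duality a $*$-path of $L$ bad points starts on its left side.
This has probability at most $(n+11)8^L32^{-L}\leq1/2$.
When there is a good crossing, we apply \eqref{eq:chain} along it.
We obtain an open path that starts in $U_0=\bigcup_{s=1}^LB(w(s,0),9W)$, stays in $\pi_j^{-1}(\pi_j(U_0))$, and whose endpoints differ by at least $n$ in the $j$-th coordinate.
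Hence, for some $x\in U_0$,
\[
\PP\big(x\lr x+\partial B(n)\text{ in }\pi_j^{-1}(\pi_j(U_0))\big)\geq\frac1{2|U_0|}.
\]
Since $|U_0|\leq L(19W)^d$, the set $A=\pi_j(U_0-x)$ is as required.
\end{proof}

\subsection{Crossing estimates from fast decay}\label{sub:fast}

Since the $p_i$ may differ, $\theta(\p)>0$ gives polynomial lower bounds on connection probabilities in only one unspecified direction.
This is the reason for the two cases in the next proof.

\begin{proposition}\label{prop:fast}
There is $K=K(d)$ with the following property.
If $\theta(\p)>0$, if $n$ is large enough depending on $\p$, and if $\tau_\p(n)\leq n^{-K}$, then $\p^i$ satisfies $\mathrm C(i,W)$ for some $i$ and some $W\geq n$.
\end{proposition}

\begin{proof}
Write $\PP=\PP_\p$ and $\theta=\theta(\p)$, and set
\[
N=2n^2,\quad\lambda=32(2b+d+2),\quad R_s=(3N)^{\lambda^s},\quad K=6db\lambda^{d+2}+2 .
\]
For large $n$ we have $3N\leq n^3$, and therefore
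\begin{equation}\label{eq:delta}
\delta:=(1-\theta/2)^n+n\tau_\p(n)\leq2n^{1-K}\leq\tfrac2n\,R_{d+2}^{-2db}.
\end{equation}

For $R\geq N$ let $f_i(R)=\PP(\zero\lr\{x_i=N\}\text{ in }B(R))$.
We use a standard reflection argument, as in \cite{Cer}.
If $0\leq t\leq N$, some site $x$ with $x_i=t$ is connected to $\zero$ in $B(R)$ with probability at least $f_i(R)/|B(R)|$.
By reflection in $\{x_i=t\}$, it is connected to $2te_i$ in $B(2te_i,R)$ with the same probability.
Thus
\begin{equation}\label{eq:refl}
\PP(\zero\lr2te_i\text{ in }B(3R))\geq\big(f_i(R)/|B(R)|\big)^2\quad\text{for }|t|\leq N .
\end{equation}
An infinite path from $\zero$ reaches a face of $B(N)$.
After relabeling the coordinates we may therefore assume that $f_1(N)\geq\theta/(2d)$.
Then \eqref{eq:refl} gives
\begin{equation}\label{eq:dir1}
\PP(\zero\lr4nte_1\text{ in }B(R_0))\geq R_0^{-2d-1}\geq R_1^{-1/16}\quad\text{for }|t|\leq n .
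\end{equation}

\medskip
\noindent\emph{Case 1: $f_j(2R_1)\leq R_1^{-2b-1}$ for all $j\neq1$.}
Take $i=1$, $m=R_0$, $W=R_1$ and $S=\{y_t;\ |t|\leq n\}$, where $y_t=4nte_1$.
Then $m\leq W^{1/(20d)}$, and \eqref{eq:C1} follows from \eqref{eq:dir1}.

Fix $R\in\{m,W\}$ and let $\mathcal U=\mathcal A_1^+(S,R)\cup\mathcal A_1^-(S,R)$.
Let $\mathcal D$ be the event that $\PP(\zero\lr\partial B(n)\mid\omega_1)\geq\theta/2$.
This conditional probability has mean at least $\theta$, so $\PP(\mathcal D)\geq\theta/2$.
Given $\omega_1$, the events $\{y_t\lr y_t+\partial B(n)\}$, $t=1,\ldots,n$, are independent and have the same probability as $\{\zero\lr\partial B(n)\}$.
Therefore the probability that $\mathcal D$ occurs and none of $y_1,\ldots,y_n$ is connected to infinity is at most $\delta$.

If $y_t\lr\infty$ and $\mathcal U$ fails, then for some $j\neq1$ the site $y_t$ is connected to $\{|x_j|=N\}$ in $B(R)\subset B(y_t,2W)$.
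This has probability at most $2dW^{-2b-1}$.
Since $\mathcal U$ is increasing, $\PP(\mathcal U^c\mid\omega_1)\geq\PP_{\p^1}(\mathcal U^c)$.
Altogether,
\[
\tfrac\theta2\,\PP_{\p^1}(\mathcal U^c)\leq\PP(\mathcal D\cap\mathcal U^c)\leq\delta+2dnW^{-2b-1}.
\]
By \eqref{eq:delta} and $W\geq n^2$, we get $\PP_{\p^1}(\mathcal U^c)\leq W^{-2b}$ for large $n$.
Now \eqref{eq:sqrt} and symmetry give \eqref{eq:C2} for $\p^1$.

\medskip
\noindent\emph{Case 2: $f_j(2R_1)>R_1^{-2b-1}$ for some $j\neq1$.}
Take $S=\{4n(te_1+t'e_j);\ |t|,|t'|\leq n\}$.
By \eqref{eq:refl}, \eqref{eq:dir1} and the Harris--FKG inequality, for $y\in S$,
\begin{equation}\label{eq:dir2}
\PP(\zero\lr y\text{ in }B(R_2))\geq R_1^{-1}R_1^{-4b-2}(5R_1)^{-2d}\geq R_1^{-4b-2d-4}=R_2^{-1/16}.
\end{equation}
No line meets two of the boxes $B(4nt(e_1+e_j),n)$, $t=1,\ldots,n$.
Their centers are thus connected to their boundaries independently, each with probability at least $\theta$.
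Hence $\PP(S\nlr\infty)\leq\delta$.
By \eqref{eq:sqrt}, \eqref{eq:delta} and symmetry, for each $s\in\{2,\ldots,d+2\}$ there is a direction $i(s)$ with
\[
\PP\big(\mathcal A^+_{i(s)}(S,R_s)\big)\geq1-\delta^{1/(2d)}\geq1-R_{d+2}^{-b}.
\]
Among these $d+1$ values there are $s<s'$ with $i(s)=i(s')=:i$.
Take $m=R_s$ and $W=R_{s'}\geq m^{20d}$.
The last display and \eqref{eq:dir2} give \eqref{eq:C2} and \eqref{eq:C1} for $\p$, and hence for $\p^i$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:lower}}

\begin{proof}
Let $K$ be as in Proposition \ref{prop:fast}.
If $\tau_\p(n)>n^{-K}$ for all large $n$, the theorem follows because $\tau_\p$ is non-increasing.

Otherwise, by Proposition \ref{prop:fast}, there is $i$ such that $\p^i$ satisfies $\mathrm C(i,W)$ for arbitrarily large $W$.
If $p_i<1$ let $j=i$.
If $p_i=1$ let $j$ be any index with $p_j<1$.
In both cases $\p^j\geq\p^i$ coordinatewise, so Proposition \ref{prop:tube} applies to $\q=\p^j$.

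Given $n\geq2$, let $A\subset\mathcal P_j$ be the set that it provides.
Condition on $\omega_j$ being open on $A$ and closed at the sites of $\mathcal P_j\setminus A$ adjacent to $A$, of which there are at most $2d|A|$.
The vacant set inside $\pi_j^{-1}(A)$ then has the same law as under $\PP_{\p^j}$.
The component of the origin cannot leave $\pi_j^{-1}(A)$, so it is finite by Lemma \ref{lem:tube}.
Consequently
\[
\tau_\p(n)\geq\frac{\big(p_j(1-p_j)^{2d}\big)^{C_1\log n}}{C_1\log n}\quad\text{for all }n\geq2,
\]
which is a bound of the required form.
\end{proof}

\subsection{Proof of Theorem \ref{theo:upper}}

Let $\mathcal K\subset\mathcal P_1$ be the component of the origin in $\omega_1$.
We need three estimates of Peierls type, which are proved in the Appendix.

\begin{lemma}\label{lem:peierls}
There are $\varepsilon_0>0$ and $C_0$, depending only on $d$, such that if all $p_i\geq1-\varepsilon_0$, then for every integer $r\geq1$ each of the following events has probability at most $e^{-r}$:
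\begin{enumerate}
\item $B(r)\nlr\infty$;
\item $\mathcal K$ is finite and $|\pi_j(\mathcal K)|\geq r$, for a given $j\neq1$;
\item two given sites of $\mathcal P_1$ at $l_\infty$-distance at most $r$ are connected in $\omega_1$, but not by a path with at most $C_0r$ sites.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:upper}]
Let $\varepsilon\leq\varepsilon_0$ and let $n$ be large.
The hypotheses are unchanged by relabeling coordinates, so it suffices to bound the probability of
\[
\mathcal E=\{\zero\lr F_1^+(n)\text{ in }B(n),\ \zero\nlr\infty\}.
\]

We first treat finite $\mathcal K$.
Choose $j\neq1$ with $p_j<1$ and define $\gamma>0$ by $(1-p_j)^\gamma=e^{-1/2}$.
Given $\omega_1$ with $|\pi_j(\mathcal K)|\leq\gamma\log n$, the sets $\mathcal K+te_1$, $t=1,\ldots,n$, are covered by closed $j$-lines independently, each with probability at least $n^{-1/2}$.
On $\mathcal E$ none of them is covered.
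By Lemma \ref{lem:peierls}(2),
\[
\PP_\p(\mathcal E,\ |\mathcal K|<\infty)\leq n^{-\gamma}+e^{-\sqrt n}.
\]

Now let $r=\lceil3d\log n\rceil$.
Call $\omega_1$ \emph{regular} if $\mathcal K$ is its unique infinite component and any $v\in\mathcal K\cap B(n)$ and $w\in\mathcal K\cap B(v,r)$ are joined in $\mathcal K$ by a path with at most $C_0r$ sites.
By Lemma \ref{lem:peierls}(3), the probability that $\mathcal K$ is infinite and $\omega_1$ is not regular is at most $C/n$.

Condition on a regular $\omega_1$.
We apply Lemma \ref{lem:glue} with
\[
S=B(r),\quad Z=B(2n),\quad T=\{x;\ x\lr\infty,\ \pi_1(x)\in\mathcal K\},\quad\mathcal G=\{\zero\lr\infty\}.
\]
Put $h=2r+1$ and $k=\lfloor n/h\rfloor$.
For $0\leq t<k$ let $\mathcal L_t$ consist of the lines orthogonal to $e_1$, at heights $th+1,\ldots,th+h$, that meet $B(2n)$.
Let $\mathcal T_t$ be the event that $\zero$ is connected in $B(n)\cap\{x_1\leq th\}$ to a site of height $th$.
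On $\mathcal T_t$ let $a$ be the lexicographically first such site, and set $z_t=a+(r+1)e_1$.

If $\pi_1(z_t+y)\in\mathcal K$, regularity provides a path from $a+e_1$ to $z_t+y$ with at most $(C_0+2)r$ sites, which lies at the heights of $\mathcal L_t$ and projects into $\mathcal K$.
Let $g_{t,y}$ be the event that this path is open.
For the other $y\in S$, let $g_{t,y}$ be the sure event.
Then \eqref{eq:success} holds.
Moreover, if $\varepsilon=\varepsilon(d)$ is small enough, every $g_{t,y}$ has probability at least $(1-\varepsilon)^{d(C_0+2)r}\geq n^{-1/2}$.
On $\mathcal E$ all $k$ events $\mathcal T_t$ occur, so
\[
\PP_\p(\mathcal E\mid\omega_1)^2\leq2\,\PP_\p(\mathcal H^c\mid\omega_1)+2e^{-n^{1/5}}.
\]
By Lemma \ref{lem:tube}, $T$ is almost surely the union of all infinite components.
Hence Lemma \ref{lem:peierls}(1) gives $\PP_\p(\mathcal H^c,\ \omega_1\text{ regular})\leq|B(2n)|e^{-r}\leq Cn^{-2}$.
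By Jensen's inequality, $\PP_\p(\mathcal E,\ \omega_1\text{ regular})\leq C/n$, which completes the proof.
\end{proof}

\section{The number of infinite connected components}

In this section we prove Theorem \ref{theo:unique}, and we write $\PP=\PP_\p$.
For a line $\ell$ or a finite set of lines $\mathcal L$, denote by $\omega^\ell$ and $\omega^{\mathcal L}$ the configurations obtained by opening them.
The law of $\omega^{\mathcal L}$ has density at most $(\min_ip_i)^{-|\mathcal L|}$ with respect to $\PP$.
For an increasing event $\mathcal G$ that depends on finitely many lines, set
\[
I_\ell(\mathcal G)=\PP(\omega\notin\mathcal G,\ \omega^\ell\in\mathcal G).
\]
Opening the lines of $\mathcal L$ one at a time, we get
\begin{equation}\label{eq:block}
\PP(\omega\notin\mathcal G,\ \omega^{\mathcal L}\in\mathcal G)\leq C^{|\mathcal L|}\sum_{\ell\in\mathcal L}I_\ell(\mathcal G).
\end{equation}
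The next two bounds are well known. For the second see O'Donnell and Servedio \cite{OS}.

\begin{lemma}\label{lem:inf}
For every finite set of lines $\mathcal L$ we have $\sum_{\ell\in\mathcal L}I_\ell(\mathcal G)\leq C\sqrt{|\mathcal L|}$.
If $\mathcal G$ can always be decided by examining at most $k$ lines, chosen adaptively, then $\sum_\ell I_\ell(\mathcal G)\leq C\sqrt k$.
\end{lemma}

\begin{proof}
Let $p_\ell$ be the probability that $\ell$ is open.
Then $p_\ell I_\ell(\mathcal G)=\EE[\one_{\mathcal G}(\omega(\ell)-p_\ell)]$.
Summing over $\mathcal L$ and using the Cauchy--Schwarz inequality gives the first bound.
For the second, note that the event $\mathcal G\cap\{\ell\text{ is not examined}\}$ is independent of $\omega(\ell)$.
Hence $\sum_\ell p_\ell I_\ell(\mathcal G)=\EE[\one_{\mathcal G}Y]$, where $Y$ is the sum of $\omega(\ell)-p_\ell$ over the examined lines.
As $Y$ is a sum of at most $k$ martingale differences bounded by $1$, we have $\EE[Y^2]\leq k$.
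\end{proof}

Let $C_\Lambda(x)$ be the set of sites connected to $x$ in $\Lambda$.

\begin{lemma}\label{lem:growth}
Almost surely on $\{\zero\lr\infty\}$, we have $|C_{B(n)}(\zero)|/n\to\infty$.
\end{lemma}

\begin{proof}
Let $U_n=C_{B(n)}(\zero)\cap\partial B(n)$, and let $\mathcal F_n$ be generated by the lines that meet $B(n)$.
A site outside $B(n)$ adjacent to $U_n$ has $|x_i|=n+1$ for some $i$.
By \eqref{eq:stand} there is $j\neq i$ with $p_j<1$, and the $j$-line through this site misses $B(n)$.
Closing one such line for each of these at most $2d|U_n|$ sites makes the component of the origin finite.
Thus $\PP(\zero\nlr\infty\mid\mathcal F_n)\geq c^{|U_n|}$.
By L\'evy's zero-one law, $|U_n|\to\infty$ almost surely on $\{\zero\lr\infty\}$.
It remains to note that $|C_{B(n)}(\zero)|\geq|U_1|+\cdots+|U_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:unique}]
Suppose that the theorem fails.
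Then there is a site $u$ such that, with positive probability, $\zero$ and $u$ lie in distinct infinite components.
Open one at a time the lines that meet a fixed path from $\zero$ to $u$, and consider the step at which the two sites become connected.
The laws of the intermediate configurations are absolutely continuous with respect to $\PP$.
So there is a line $\ell$ such that, with positive probability, $\zero$ and $u$ lie in distinct infinite components and are connected in $\omega^\ell$.

Say that $\ell$ is an $i$-line.
By Lemma \ref{lem:tube}, both components project into the unique infinite component of $\omega_i$.
Hence for some $m$ the intersection $\mathcal E$ of the following events has positive probability:
\begin{enumerate}
\item $\zero$ and $u$ lie in distinct infinite components;
\item $\zero\lr u$ in $B(m)$ in the configuration $\omega^\ell$;
\item $\pi_i(\zero)$ and $\pi_i(u)$ are joined by an $\omega_i$-open path in $\pi_i(B(m))$.
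\end{enumerate}
Let $\mathcal E_x$ be the translate of $\mathcal E$ by $x$, and let $\mathcal L(x)$ be the set of lines that meet $B(x,m)$ and are not parallel to $e_i$.
On $\mathcal E_x$ there are two ways to connect $x$ to $x+u$ inside $B(x,m)$.
By (2) we can open $\ell+x$, and by (3) we can open $\mathcal L(x)$.
From now on constants may also depend on $m$.

Take $N>m$, $\Lambda=B(3N)$ and $V(x)=|C_\Lambda(x)|$.
Fix $s$, a power of $2$, and an ordering $(v,\bar v)$ of the pair $\{\zero,u\}$.
Put $\mathcal G_y=\{V(y)\geq s\}$ and
\[
X=X(s,v)=\{x\in B(N);\ \mathcal E_x\text{ occurs},\ s/2\leq V(x+v)<s,\ V(x+\bar v)\geq s/2\}.
\]
For $x\in X$, either of the two modifications merges two disjoint components of size at least $s/2$, and so makes $\mathcal G_{x+v}$ occur.
We claim that
\begin{equation}\label{eq:X}
\EE|X|\leq C|B(N)|\,(N/s)^{1/4}.
\end{equation}
Let $M=(Ns)^{1/4}$.
Call $x\in X$ \emph{heavy} if more than $M$ sites $x'\in X\cap\ell_i(x)$ satisfy $x'+v\in C_\Lambda(x+v)$, and \emph{light} otherwise.

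If $x$ is heavy, then $\mathcal G_{x+v}$ fails, but opening $\mathcal L(x')$ makes it occur for more than $M$ sites $x'\in\ell_i(x)\cap B(N)$.
As $x'$ ranges over $\ell_i(x)\cap B(N)$, the sets $\mathcal L(x')$ cover at most $CN$ lines, each at most $2m+1$ times.
By Markov's inequality, \eqref{eq:block} and the first bound of Lemma \ref{lem:inf},
\begin{equation}\label{eq:heavy}
\PP(x\in X\text{ is heavy})\leq\frac CM\sum_{x'\in\ell_i(x)\cap B(N)}\ \sum_{\ell'\in\mathcal L(x')}I_{\ell'}(\mathcal G_{x+v})\leq\frac{C\sqrt N}{M}.
\end{equation}

Next let $\Gamma$ be a component of $\mathcal V\cap\Lambda$ with $s/2\leq|\Gamma|<s$.
Let $\Pi(\Gamma)$ be the set of lines $\ell'$ such that $\omega^{\ell'}\in\mathcal G_y$ for one, and hence every, $y\in\Gamma$.
Each light $x$ with $x+v\in\Gamma$ yields the line $\ell+x\in\Pi(\Gamma)$.
Two sites yield the same line only if they lie on a common $i$-line, so each line arises from at most $M$ such light sites.
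The total number of light sites is therefore at most
\[
M\sum_\Gamma|\Pi(\Gamma)|\leq\frac{2M}s\sum_{y\in\Lambda}\big|\{\ell';\ \omega\notin\mathcal G_y,\ \omega^{\ell'}\in\mathcal G_y\}\big| .
\]
The event $\mathcal G_y$ is decided by exploring $C_\Lambda(y)$ until it is exhausted or $s$ sites have been found, which examines at most $Cs$ lines.
By the second bound of Lemma \ref{lem:inf}, the expected number of light sites is at most $CM|\Lambda|/\sqrt s$.
Together with \eqref{eq:heavy} and the choice of $M$, this proves \eqref{eq:X}.

Finally fix $A\geq1$.
If $x\in B(N)$, $\mathcal E_x$ occurs and $V(x),V(x+u)\geq AN$, then $x\in X(s,v)$ for some $v$ and some $s>AN$.
Both $B(x,N)$ and $B(x+u,N)$ are contained in $\Lambda$.
Summing \eqref{eq:X} over $v$ and over the powers of two $s>AN$, and dividing by $|B(N)|$, we obtain
\[
\PP(\mathcal E)\leq CA^{-1/4}+2\,\PP\big(\zero\lr\infty,\ |C_{B(N)}(\zero)|<AN\big).
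\]
Let $N\to\infty$, using Lemma \ref{lem:growth}, and then $A\to\infty$.
This gives $\PP(\mathcal E)=0$, a contradiction.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:peierls}}

We use two facts about $\Z^{d'}$, $d'\geq2$, both proved in \cite{Tim}.
\begin{itemize}
\item[(a)] If $D$ is finite and connected, its \emph{exterior boundary}, that is, the set of sites of the infinite component of $D^c$ adjacent to $D$, is $*$-connected.
\item[(b)] If $F$ is finite and $*$-connected, the sites of any one connected component of $F^c$ that are $*$-adjacent to $F$ form a connected set.
\end{itemize}
Recall also that at most $C^l$ $*$-connected sets of $l$ sites contain a given site.
In this appendix all constants depend only on $d$.

Consider a $4$-dependent field on $\Z^{d'}$, $2\leq d'\leq d$, in which each site is bad with probability at most $\eta$.
By (a), the probability that some finite connected set containing the origin has an exterior boundary with at least $r$ sites, all of them bad, is at most
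\begin{equation}\label{eq:pei}
\sum_{l\geq r}l\,C^l\eta^{cl}\leq e^{-r},
\end{equation}
provided that $\eta$ is small enough.

\medskip
\noindent\emph{Proof of (1).}
For $(s,t)\in\Z^2$ let $w(s,t)=s(e_1-e_2)+t(e_2-e_3)$.
Call $(s,t)$ good if all sites of $B(w(s,t),1)$ are open, and bad otherwise.
If two points of $\Z^2$ are at $l_\infty$-distance more than $4$, their images differ by more than $2$ in at least two coordinates.
The field is thus $4$-dependent, with $\eta=d3^d\varepsilon_0$.
The box of a point contains the images of its neighbors.
Let $D$ be the union of $\{0,\ldots,r-1\}\times\{0\}$ and the good components that meet this segment or are adjacent to it.
If $B(r)\nlr\infty$, then $D$ is finite, and its exterior boundary consists of at least $r$ points, all bad.
Now apply \eqref{eq:pei}.

\medskip
\noindent\emph{Proof of (2).}
If $\mathcal K$ is finite and non-empty, its exterior boundary in $\mathcal P_1$ is $\omega_1$-closed and meets every $j$-line that meets $\mathcal K$.
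So \eqref{eq:pei} applies again.

\medskip
\noindent\emph{Proof of (3).}
The argument is that of Antal and Pisztora \cite{AP}.
Let $v,w$ be the two sites, and fix a connected set $U\subset\mathcal P_1$ with $dr$ sites that contains them.
Let $F$ be the union of the $\omega_1$-closed $*$-components that meet $U$.
If $|F|\geq dr$, then $v$ belongs to a $*$-connected set of $2dr$ sites, at least half of which are closed.
This has probability at most $C^{2dr}\varepsilon_0^{dr}\leq e^{-r}$ for small $\varepsilon_0$.

Suppose now that $|F|<dr$ and that $v$ and $w$ are connected in $\omega_1$.
Start with a path from $v$ to $w$ in $U$, and treat the $*$-components $F_0$ of $F$ one at a time.
If the current path meets $F_0$, consider the site before its first visit and the site after its last visit to $F_0$.
Both lie in the component of $F_0^c$ that contains $v$ and $w$.
By (b) we can reroute the path between them through sites of $F_0^c$ that are $*$-adjacent to $F_0$, and these sites are open.
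In the end we have an open path that uses only sites of $U$ and sites $*$-adjacent to $F$.
This proves (3) with $C_0=d3^d$. \qed

\begin{thebibliography}{DERST26}

\bibitem[AKN87]{AKN}
M.~Aizenman, H.~Kesten, and C.~M. Newman.
Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation.
{\em Comm. Math. Phys.}, 111:505--531, 1987.

\bibitem[AP96]{AP}
P.~Antal and A.~Pisztora.
On the chemical distance for supercritical Bernoulli percolation.
{\em Ann. Probab.}, 24:1036--1048, 1996.

\bibitem[AHLS20]{AHLS}
M.~Aymone, M.~R. Hil\'ario, B.~N.~B. de~Lima, and V.~Sidoravicius.
Bernoulli hyperplane percolation.
arXiv:2007.05115, 2020.

\bibitem[BGN91]{BGN}
D.~J. Barsky, G.~R. Grimmett, and C.~M. Newman.
Percolation in half-spaces: equality of critical densities and continuity of the percolation probability.
{\em Probab. Theory Related Fields}, 90:111--148, 1991.

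\bibitem[BT17]{BT}
I.~Benjamini and V.~Tassion.
Homogenization via sprinkling.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:997--1005, 2017.

\bibitem[BK89]{BK}
R.~M. Burton and M.~Keane.
Density and uniqueness in percolation.
{\em Comm. Math. Phys.}, 121:501--505, 1989.

\bibitem[Cer15]{Cer}
R.~Cerf.
A lower bound on the two-arms exponent for critical percolation on the lattice.
{\em Ann. Probab.}, 43:2458--2480, 2015.

\bibitem[DERST26]{DERST}
S.~Diskin, P.~Easo, R.~Ramanan Radhakrishnan, B.~Sudakov, and V.~Tassion.
Supercritical sharpness of percolation.
arXiv:2603.03257, 2026.

\bibitem[GHS17]{GHS}
P.~Grassberger, M.~R. Hil\'ario, and V.~Sidoravicius.
Percolation in media with columnar disorder.
arXiv:1704.04742, 2017.

\bibitem[GM90]{GM}
G.~R. Grimmett and J.~M. Marstrand.
The supercritical phase of percolation is well behaved.
{\em Proc. Roy. Soc. London Ser. A}, 430:439--457, 1990.

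\bibitem[HS15]{HS}
M.~R. Hil\'ario and V.~Sidoravicius.
Bernoulli line percolation.
arXiv:1509.06204, 2015.

\bibitem[Hut20]{Hut}
T.~Hutchcroft.
Locality of the critical probability for transitive graphs of exponential growth.
{\em Ann. Probab.}, 48:1352--1371, 2020.

\bibitem[Kan86]{Kan}
Y.~Kantor.
Three-dimensional percolation with removed lines of sites.
{\em Phys. Rev. B}, 33:3522--3525, 1986.

\bibitem[OS07]{OS}
R.~O'Donnell and R.~A. Servedio.
Learning monotone decision trees in polynomial time.
{\em SIAM J. Comput.}, 37:827--844, 2007.

\bibitem[PS26]{PS}
C.~Panagiotis and A.~Stauffer.
Uniqueness of the infinite cluster for monotone percolation models without insertion tolerance.
arXiv:2603.29420, 2026.

\bibitem[Str65]{Str}
V.~Strassen.
The existence of probability measures with given marginals.
{\em Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem[Tim13]{Tim}
\'A.~Tim\'ar.
Boundary-connectivity via graph theory.
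{\em Proc. Amer. Math. Soc.}, 141:475--480, 2013.

\end{thebibliography}

\end{document}
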